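\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Notation}
\newtheorem{exam}[thm]{Example}
\newtheorem{discuss}[thm]{Discussion}
\numberwithin{equation}{section}

\newcommand{\ehk}{e_{\rm HK}}
\newcommand{\shk}{s_{\rm HK}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Hilbert-Kunz multiplicity for given multiplicity]
{The least Hilbert-Kunz multiplicity of local rings with given multiplicity}
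\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13D40, 13A35; Secondary 13H15, 13A18}

\begin{abstract}
We show that the infimum of the Hilbert-Kunz multiplicities of
$d$-dimensional local rings of multiplicity $e$ is
$\frac{e}{d!}+\big(\frac{d-1}{d}+o(1)\big)\big(\frac{e}{(d-1)!}\big)^{(d-2)/(d-1)}$
as $e\to\infty$, in every dimension $d\ge3$ and every characteristic $p>0$.
In particular, the conjecture of Watanabe and Yoshida that Veronese subrings
are extremal in dimension three is false. The proof combines Rees valuations
with Kneser's addition theorem.

We also treat the range in which the dimension is large. We prove that
$e\le4\ehk\,(3d\log(16\ehk))^{d/2}$. For bounded Hilbert-Kunz multiplicity,
this replaces the factor $d!$ in the classical inequality $e\le d!\,\ehk$ by
its square root, up to an exponential factor.
\end{abstract}

\maketitle

\section*{Introduction}

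Let $(A,\frm,k)$ be a Noetherian local ring of dimension $d$ and
characteristic $p>0$. Its \emph{Hilbert-Kunz multiplicity}
\[
 \ehk(A)=\lim_{q\to\infty}\frac{l_A(A/\frm^{[q]})}{q^d},
\]
where $q$ runs through the powers of $p$, goes back to Kunz \cite{Ku} and
Monsky \cite{Mo}. It is related to the usual multiplicity $e(A)$ by
\begin{equation}\label{Classical}
 \frac{e(A)}{d!}\le\ehk(A)\le e(A);
\end{equation}
see \cite{Hu}. In dimension two, Watanabe and Yoshida found the optimal form
of the first inequality.

\vspace{2mm}\par\noindent
{\bf Theorem A (\cite{WY2}, \cite[Corollary 2.5]{WY3}).}
If $A$ is unmixed of dimension two and multiplicity $e$, then
$\ehk(A)\ge\frac{e+1}{2}$. The Veronese subring $k[[x,y]]^{(e)}$ attains this
value.

\vspace{2mm}
Their paper \cite{WY3} takes up dimension three and proposes two directions.
One is the conjecture that quadrics have the least Hilbert-Kunz multiplicity
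among all unmixed singularities; for work on it see
\cite{ES,CDHZ,AE,AC,CR,Me}. The other is the extension of Theorem A, and this
is our subject.

\vspace{2mm}\par\noindent
{\bf Problem B.}
Determine
\[
 \shk(p,d,e):=\inf\{\ehk(A)\mid A\text{ unmixed of characteristic }p,\
 \dim A=d,\ e(A)=e\}.
\]

\vspace{1mm}
Watanabe and Yoshida predicted that Veronese subrings are again extremal.

\vspace{2mm}\par\noindent
{\bf Conjecture C (\cite[Conjecture 3.9]{WY3}).}
If $A$ is complete and unmixed, $\dim A=3$ and $e(A)=r^2$, then
$\ehk(A)\ge\frac{(r+1)(r+2)}{6}$, with equality only for $k[[x,y,z]]^{(r)}$.

\vspace{2mm}
For large $e$, the best general estimate known to us is due to Hanes.

\vspace{2mm}\par\noindent
{\bf Theorem D (\cite{Ha}).}
If $d\ge2$ and $I$ is an $\frm$-primary ideal generated by $n$ elements, then
\[
 \ehk(I)\ge\frac{e(I)}{d!}\cdot\frac{n}{(n^{1/(d-1)}-1)^{d-1}}.
\]

\vspace{1mm}
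Up to tight closure, $\frm$ needs at most $e+d-1$ generators
\cite[Lemma 3.3]{WY3}. In dimension three this gives the lower bound
$\frac e6+\frac13\sqrt e+O(1)$, which is also the one obtained in \cite{WY3}.
Conjecture C predicts $\frac e6+\frac12\sqrt e+O(1)$. We shall see that the
true coefficient of $\sqrt e$ is $\frac{\sqrt2}{3}$.

\vspace{2mm}
The paper is organized as follows. Section 1 collects facts on Rees valuations
and derives a consequence of Kneser's addition theorem.

Section 2 contains the key estimate, Theorem \ref{Key}. The loss in Theorem D
comes from the number of generators. We show that if $\ehk(A)$ is close to
$e/d!$, then after a small part of the Rees valuations is discarded, only
about $e/(d-1)!$ generators of $\frm$ matter.

In Section 3 we deduce the main result, an asymptotic solution of Problem B.

\vspace{2mm}\par\noindent
{\bf Theorem \ref{Main}.}
Fix $d\ge3$. As $e\to\infty$, uniformly in $p$,
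\[
 \shk(p,d,e)=\frac{e}{d!}+\left(\frac{d-1}{d}+o(1)\right)
 \left(\frac{e}{(d-1)!}\right)^{\frac{d-2}{d-1}}.
\]

\vspace{1mm}
Hence Conjecture C fails for every large $r$. We give a normal toric
counterexample with $r=12$. The constant in the theorem appeared earlier in
work of Mondal and Trivedi \cite{MT}, who obtained it as an asymptotic lower
bound for the multiples of a fixed polarization of a toric variety and related
it to tilings. The point of Theorem \ref{Main} is that it governs all local
rings. We do not determine $\shk(p,d,e)$ exactly. We do prove an exact sharp
bound for homogeneous semigroup rings (Proposition \ref{Toric}), and we propose
a replacement for Conjecture C.

Section 4 concerns large $d$. There \eqref{Classical} gives no information
until $e$ exceeds $d!$. By a different method we reach multiplicities of about
$\sqrt{d!}$.

\vspace{2mm}\par\noindent
{\bf Theorem \ref{High}.}
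Let $A$ be a local ring of characteristic $p$ and dimension $d\ge2$. Put
$\lambda=\big(\frac{8d}{3}\log(16\,\ehk(A))\big)^{1/2}$.
\begin{enumerate}
\item $e(A)\le4\,\ehk(A)\,\lambda^d$.
\item If $A$ is unmixed and $k=\overline k$, then
$l_A(A/\overline{\frm^n})\le4\,\ehk(A)\binom{d+\lfloor n\lambda\rfloor}{d}$
for all $n\ge1$.
\end{enumerate}

\section{Preliminaries}

Local rings are Noetherian of characteristic $p>0$ and dimension $d\ge2$. We
put
\[
 \delta=d-1.
\]
The letter $q$ denotes a power of $p$, $l(-)$ denotes length, and
$\overline I$ is the integral closure of an ideal $I$. A local ring is
\emph{unmixed} if all associated primes of its completion have dimension $d$.

\begin{fact}[cf. {\cite[Proposition 1.2]{WY3}}]\label{Reduce}
Every local ring $(A,\frm)$ has a flat local extension $(A',\frm A')$ which is
complete with algebraically closed residue field. One has
\[
 e(A)=\sum_{\frp}l(A'_\frp)\,e(A'/\frp),\qquad
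 \ehk(A)=\sum_{\frp}l(A'_\frp)\,\ehk(A'/\frp),
\]
where $\frp$ runs through the primes of $A'$ with $\dim A'/\frp=d$.
\end{fact}

So most of the work takes place in the following situation.

\begin{setup}\label{Setup}
Let $(R,\frm)$ be a complete local domain with algebraically closed
coefficient field $k$, fraction field $Q$ and multiplicity $e$. Let
$(x_1,\dots,x_d)$ be a minimal reduction of $\frm$. Then $R$ is finite of rank
$e$ over $T=k[[x_1,\dots,x_d]]$. Write $P=k[X_1,\dots,X_d]$ for the associated
graded ring of $T$.

Let $w_1,\dots,w_r$ be the extensions to $Q$ of the order valuation of $T$.
They are the Rees valuations of $\frm$, normalized by
$w_i(\frm)=w_i(x_1)=1$. Let $\OO_i$, $K_i$ and $\frac1{N_i}\bbZ$ be the
valuation ring, residue field and value group of $w_i$. Put
\[
 f_i=[K_i:k(X_2/X_1,\dots,X_d/X_1)],\qquad
 V_i=\frac{N_if_i}{\delta!},\qquad V=\frac{e}{\delta!}.
\]
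For real $\tau\ge0$ put
\[
 F_\tau=\{y\in R\mid w_i(y)\ge\tau\text{ for all }i\},
\]
and define $F_{>\tau}$ similarly. Let $\gr_i(Q)=\bigoplus_\tau\gr_i(Q)_\tau$
be the graded ring of $w_i$. Its piece of degree $\tau$ is a one-dimensional
$K_i$-space if $\tau\in\frac1{N_i}\bbZ$, and is zero otherwise. Let
$G_{i,\tau}$ be the image of $F_\tau$ in $\gr_i(Q)_\tau$. Thus
$F_\tau/F_{>\tau}$ embeds in $\bigoplus_iG_{i,\tau}$.
\end{setup}

\begin{lemma}\label{Rees}
With Notation \ref{Setup}, the following statements hold.
\begin{enumerate}
\item $F_n=\overline{\frm^n}$ for integers $n\ge1$, and
$l(R/F_{tq})/q^d\to Vt^d/d$ as $q\to\infty$, for every real $t>0$.
\item $\sum_iV_i=V$, and for $0\le\alpha<\beta$,
\[
 \sum_{\alpha q\le\tau<\beta q}\dim_kG_{i,\tau}
 \le V_i\,\frac{\beta^d-\alpha^d}{d}\,q^d+o(q^d).
\]
\item If $q\gg0$, $\tau\le2q$ and $U\subseteq G_{i,\tau}$ is a $k$-subspace,
then
\[
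 \dim_kU\le\binom{d+1}{2}f_i\dim_{K_i^q}(K_i^qU).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y\in F_\tau$. Fix an extension of the order valuation to an algebraic
closure of $\Frac T$. All conjugates of $y$ have value at least $\tau$. Hence
the minimal polynomial $Y^m+c_1Y^{m-1}+\dots+c_m$ of $y$ has $c_j\in T$ and
$\ord c_j\ge j\tau$. This gives $F_n\subseteq\overline{\frm^n}$, and the
other inclusion is clear. By Rees' theorem \cite{Re} there is $c$ with
$\overline{\frm^{n+c}}\subseteq\frm^n$ for all $n$. So (1) holds.

The same equation shows that $\bigoplus_\tau G_{i,\tau}$ is integral over $P$.
It lies in a finite field extension of $\Frac P$, so it is a finite
$P$-module. For each of the $N_i$ classes of degrees modulo $\bbZ$, the
corresponding summand is torsion-free of rank at most $f_i$. It therefore has
a homogeneous embedding, up to a shift, in $P^{\oplus f_i}$. This proves the
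inequality in (2), and with (1) it gives $V\le\sum V_i$. The reverse
inequality is the fundamental inequality $\sum N_if_i\le[Q:\Frac T]$.

For (3), the embedding identifies $U$ with a space of homogeneous elements of
$P^{\oplus f_i}$ of one degree less than $3q$. For a monomial order, $U$ has
$\dim_kU$ distinct leading terms. Call two terms equivalent if they lie in the
same summand and their exponents agree modulo $q$. An equivalence class
contains at most $\binom{d+1}2$ terms of the given degree. Elements with
pairwise inequivalent leading terms are linearly independent over $P^q$, hence
over $k(X_2/X_1,\dots,X_d/X_1)^q$. This field has index $f_i$ in $K_i^q$, and
(3) follows.
\end{proof}

\begin{thm}[Kneser \cite{Kn}; see {\cite[Theorem 5.5]{TV}}]\label{Kneser}
Let $B,B'$ be nonempty subsets of a finite abelian group, and let $H$ be the
stabilizer of $B+B'$. Then $|B+B'|\ge|B+H|+|B'+H|-|H|$.
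\end{thm}

Versions of this theorem for field extensions were proved in \cite{HLX,BSZ}.
The form we need follows from the original one by taking leading exponents,
as in the theory of Okounkov bodies. A product of subspaces means the span of
the products of their elements.

\begin{lemma}\label{Linear}
Let $K$ be a finitely generated field of transcendence degree $\delta$ over
$k=\overline k$. There are $y_1,\dots,y_\delta\in K$ with the following
property. For every $q$ and all nonzero $K^q$-subspaces $U,U'\subseteq K$,
\[
 \dim_{K^q}(UU'Y)\ge\min\{q^\delta,\ \dim_{K^q}U+\dim_{K^q}U'\},
\]
where $Y$ is the $K^q$-span of $1,y_1,\dots,y_\delta$.
\end{lemma}

\begin{proof}
Take regular parameters $y_1,\dots,y_\delta$ at a smooth closed point of a
model of $K$. The lexicographically smallest exponent of a power series
defines a valuation $K^\times\to\bbZ^\delta$. Let $\nu$ be its reduction to
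$\Gamma=(\bbZ/q\bbZ)^\delta$. Elements with distinct values of $\nu$ are
independent over $K^q$. In particular the monomials $y^\alpha$ with
$0\le\alpha_j<q$ form a basis of $K$ over $K^q$.

We have $|\nu(U\setminus0)|=\dim_{K^q}U$. Indeed, suppose that $\alpha$ is a
value of $\nu$ on $U$. The elements of $U$ with zero $y^\alpha$-coordinate
form a hyperplane on which $\nu$ omits $\alpha$, and we use induction.

Put $B=\nu(U\setminus0)$, $B'=\nu(U'\setminus0)$ and $E=\nu(Y\setminus0)$.
The set $E$ contains $0$ and generates $\Gamma$, and $\nu(UU'Y\setminus0)$
contains $B+B'+E$. Suppose that $B+B'+E\ne\Gamma$, and let $H$ be its
stabilizer. Then $B'+H\neq\Gamma$, so $B'+E+H$ strictly contains $B'+H$. By
Theorem \ref{Kneser},
\[
 |B+B'+E|\ge|B+H|+|B'+E+H|-|H|\ge|B|+|B'|. \qedhere
\]
\end{proof}

\section{Estimate of Hilbert-Kunz multiplicity by Rees valuations}

This section is devoted to the following estimate. We assume only an
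inequality between $V$ and $a^\delta$, so that the conclusion can be summed
over the components of a local ring.

\begin{thm}\label{Key}
For $0<\varepsilon<\frac12$ there is a number $a_0=a_0(d,\varepsilon)$ with
the following property. If $R$ is as in Notation \ref{Setup}, $a\ge a_0$ and
$V\le a^\delta$, then
\[
 \ehk(R)\ge\frac Vd+\left(\frac{\delta}{d}-4\varepsilon\right)\frac Va.
\]
\end{thm}

For each $i$ and $q$, let $W_i=\OO_i^q[R]$ be the subring of $\OO_i$ generated
by $R$ and all $q$-th powers. Since $\frm\subseteq x_1\OO_i$, we have
\begin{equation}\label{Contain}
 \frm^{[q]}\subseteq x_1^qW_i.
\end{equation}
Let $W_{i,\tau}\subseteq\gr_i(Q)_\tau$ be the image of
$\{y\in W_i\mid w_i(y)\ge\tau\}$. It is a $K_i^q$-subspace, of dimension at
most $q^\delta$, and $W_{i,\tau}W_{i,\sigma}\subseteq W_{i,\tau+\sigma}$. The
dependence on $q$ is left out of the notation. We first show that if one of
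these spaces is fairly large, then the later ones are as large as possible.

\begin{lemma}\label{Amplify}
Fix $i$ and an integer $h\ge1$. There is a constant $c$, independent of $q$
and $\tau$, such that $\dim_{K_i^q}W_{i,\tau}\ge q^\delta/h$ implies
$W_{i,\sigma}=\gr_i(Q)_\sigma$ for all $\sigma\ge h\tau+c$.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_\delta\in K_i$ as in Lemma \ref{Linear}. Since
$Q=\Frac R$, there are $g,g_1,\dots,g_\delta\in R$ such that $g_j/g$ has
residue $y_j$. Put $\tau_0=w_i(g)$. Then $W_{i,\tau_0}$ contains a nonzero
multiple of $Y$. By Lemma \ref{Linear} and induction on $m$,
\[
 \dim_{K_i^q}W_{i,\,m\tau+(m-1)\tau_0}\ge mq^\delta/h\qquad(1\le m\le h).
\]
For $m=h$ this space is the whole graded piece. The semigroup
$w_i(R\setminus0)$ generates the group $\frac1{N_i}\bbZ$, so it contains every
element of this group beyond some $\tau_1$. Multiplying by elements of $R$, we
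see that $c=h\tau_0+\tau_1$ works.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Key}]
Put
\begin{gather*}
 h=2\,\delta!\binom{d+1}{2},\qquad
 M=\left(\frac{2(h+1)}{\varepsilon}\right)^{\delta},\\
 s=\frac1a,\qquad S=\frac s\varepsilon,\qquad S_1=(h+1)S,\qquad
 S_2=\frac{S_1}{\varepsilon}.
\end{gather*}
Then $s<S<S_1<S_2$ and $V(2S_1)^\delta\le M$. Choose $a_0$ so that
\begin{equation}\label{Choice}
 8MS_2\le1\quad\text{and}\quad(1+S_2)^\delta\le1+\varepsilon
 \qquad\text{for }a\ge a_0.
\end{equation}
This choice depends only on $d$ and $\varepsilon$. We may assume that
$\ehk(R)\le V/d+V/a$, for otherwise there is nothing to prove.

Call $i$ \emph{good} if $\dim_{K_i^q}W_{i,\tau}\ge q^\delta/h$ for some
$\tau<Sq$, and \emph{bad} otherwise. From now on $q$ runs through an infinite
sequence on which the set of good indices is constant. Let $V_{\rm g}$ and
$V_{\rm b}$ be the sums of the $V_i$ over the good and the bad indices. By
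Lemma \ref{Amplify}, for $q\gg0$,
\begin{equation}\label{Full}
 W_{i,\sigma}=\gr_i(Q)_\sigma\qquad\text{if $i$ is good and }\sigma\ge S_1q.
\end{equation}

\vspace{1mm}\par\noindent
{\bf Claim 1.} $V_{\rm b}\le2\varepsilon V$.
\vspace{1mm}

By \eqref{Contain}, the space
$(\frm^{[q]}\cap F_\tau)/(\frm^{[q]}\cap F_{>\tau})$ vanishes for $\tau<q$,
and for $\tau\ge q$ it embeds in
\[
 \bigoplus_i\big(G_{i,\tau}\cap X_1^qW_{i,\tau-q}\big).
\]
Let $q\le\tau<(1+S)q$. For bad $i$, Lemma \ref{Rees}(3) bounds the dimension
of the $i$-th summand by $f_iq^\delta/(2\,\delta!)$, and at most $N_iSq+1$
values of $\tau$ contribute. For good $i$ we use Lemma \ref{Rees}(2). Hence
\[
 \frac1{q^d}\,l\left(\frac{\frm^{[q]}+F_{(1+S)q}}{F_{(1+S)q}}\right)
 \le V_{\rm g}\frac{(1+S)^d-1}{d}+V_{\rm b}\frac S2+o(1).
\]
Subtract this from $l(R/F_{(1+S)q})/q^d$, which tends to $V(1+S)^d/d$. We get
\[
 \ehk(R)\ge\frac Vd+V_{\rm b}\left(\frac{(1+S)^d-1}{d}-\frac S2\right)
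 \ge\frac Vd+\frac{V_{\rm b}}{2\varepsilon a},
\]
and the claim follows. In particular a good index exists.

\vspace{2mm}\par\noindent
{\bf Claim 2.} If $i$ is good, then $N_i\le4M$. In particular $S_2\le1/N_i$.
\vspace{1mm}

Consider $W_i/\{y\in W_i\mid w_i(y)\ge2S_1q\}$ as a module over the discrete
valuation ring $\OO_i^q$. Its length is
$\sum_{\sigma<2S_1q}\dim_{K_i^q}W_{i,\sigma}$. By \eqref{Full} this is at
least $(N_iS_1q-1)q^\delta$.

On the other hand, since $k\subseteq\OO_i^q$, the module is generated by
$l(R/F_{2S_1q})$ elements. A uniformizer of $\OO_i^q$ has value $q/N_i$, so
its $\lceil2S_1N_i\rceil$-th power kills the module. Dividing by $q^d$ and
passing to the limit, we obtain
\[
 N_iS_1\le(2S_1N_i+1)\frac{V(2S_1)^d}{d}\le(2S_1N_i+1)\cdot2S_1M.
\]
By \eqref{Choice} this gives $N_i\le N_i/2+2M$, as claimed.

\vspace{2mm}
Now put
\[
 \frm'=\{y\in\frm\mid w_i(y)>1\text{ for all good }i\}\supseteq\frm^2,
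\]
and let $y_1,\dots,y_n\in\frm$ represent a $k$-basis of $\frm/\frm'$.

\vspace{2mm}\par\noindent
{\bf Claim 3.} $n\le\frac{1+\varepsilon}{1-\varepsilon}\,V$.
\vspace{1mm}

For good $i$ put $\Lambda_i=\OO_i/\{y\mid w_i(y)\ge S_2q\}$. By Claim 2 the
maximal ideal of $\OO_i^q$ kills $\Lambda_i$, so $\Lambda_i$ is a
$K_i^q$-vector space. The $K_i^q$-span of the image of
$R/F_{S_2q}\to\Lambda_i$ is the image of $W_i$. By \eqref{Full} its dimension
is at least
\[
 b=\lfloor(S_2-S_1)q\rfloor\,q^\delta.
\]
So the $b$-tuples in the finite-dimensional $k$-space $R/F_{S_2q}$ which are
$K_i^q$-independent in $\Lambda_i$ form a nonempty Zariski open set. As $k$ is
infinite, there are $g_1,\dots,g_b\in R$ which are $K_i^q$-independent in
$\Lambda_i$ for all good $i$ at once.

We show that the $nb$ elements $y_j^qg_m\in F_q$ are $k$-independent modulo
$F_{(1+S_2)q}$. Suppose that $\sum_{j,m}c_{jm}y_j^qg_m\in F_{(1+S_2)q}$ with
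$c_{jm}\in k$, and put $z_m=\sum_jc_{jm}^{1/q}y_j$. For each good $i$ we then
have
\[
 \sum_m(z_m/x_1)^qg_m=0\quad\text{in }\Lambda_i.
\]
Hence every $z_m/x_1$ has residue zero in $K_i$. Thus $z_m\in\frm'$, and all
the $c_{jm}$ vanish.

It follows that $nb\le l(F_q/F_{(1+S_2)q})$. In the limit,
\[
 n(1-\varepsilon)S_2\le V\,\frac{(1+S_2)^d-1}{d}\le VS_2(1+S_2)^\delta.
\]
With \eqref{Choice} this proves the claim.

\vspace{2mm}
We finish with a count of generators, as in \cite{Ha,WY3}. Put
\[
 F'=\{y\in F_q\mid w_i(y)\ge(1+s)q\text{ for all good }i\}.
\]
For $\tau<(1+s)q$, the space $(F'\cap F_\tau)/(F'\cap F_{>\tau})$ embeds in
the sum of the $G_{i,\tau}$ with $i$ bad. By Lemma \ref{Rees},
\[
 \frac{l(R/F')}{q^d}
 \ge\frac{V(1+s)^d}{d}-V_{\rm b}\frac{(1+s)^d-1}{d}-o(1)
 \ge\frac Vd+V_{\rm g}s-o(1).
\]
If $y\in\frm'$ and $i$ is good, then $w_i(y)\ge1+1/N_i\ge1+s$ by Claim 2.
Hence $(\frm')^{[q]}\subseteq F'$. Also $y_j^qF_{sq}\subseteq F'$. Since
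$Vs^\delta\le1$, we get
\[
 \frac1{q^d}\,l\left(\frac{\frm^{[q]}+F'}{F'}\right)
 \le n\,\frac{l(R/F_{sq})}{q^d}\le\frac{ns}{d}+o(1).
\]
Subtracting, and using Claims 1 and 3, we conclude that
\[
 \ehk(R)\ge\frac Vd+\left(1-2\varepsilon
 -\frac{1+\varepsilon}{d(1-\varepsilon)}\right)Vs
 \ge\frac Vd+\left(\frac\delta d-4\varepsilon\right)\frac Va. \qedhere
\]
\end{proof}

\section{Lower bounds in the case of large multiplicity}

We now prove the main theorem.

\begin{thm}\label{Main}
Fix $d\ge3$. As $e\to\infty$, uniformly in $p$,
\[
 \shk(p,d,e)=\frac{e}{d!}+\left(\frac{d-1}{d}+o(1)\right)
 \left(\frac{e}{(d-1)!}\right)^{\frac{d-2}{d-1}}.
\]
The lower bound holds for all local rings, unmixed or not.
\end{thm}

The upper bound comes from products of projective lines. The following
computation is of a standard kind; compare \cite{Wa,MT}.

\begin{exam}\label{Box}
Let $b_1,\dots,b_\delta$ be positive integers, with minimum $b$ and product
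$V$. Let $A=A(b_1,\dots,b_\delta)$ be the completion of the section ring of
$\OO(b_1,\dots,b_\delta)$ on $(\mathbb P^1_k)^\delta$. It is a normal
Cohen--Macaulay domain with $e(A)=\delta!\,V$.

The monomials of degree $(1+s)q$ correspond to the points of
$\frac1q\bbZ^\delta$ in the box $\prod_i[0,(1+s)b_i]$. Those in $\frm^{[q]}$
correspond to the points in $\prod_i\bigcup_{j=0}^{b_i}[j,\,j+sb_i]$, which is
the whole box when $s\ge1/b$. Hence
\begin{equation}\label{BoxEq}
 \ehk(A)=\frac Vd+V\int_0^{1/b}
 \Big((1+s)^\delta-\prod_i\min\{(b_i+1)s,\,1+s\}\Big)\,ds.
\end{equation}
On this interval the product is at least $(bs)^\delta$, so
\begin{equation}\label{BoxUpper}
 \ehk(A)\le\frac Vd+\frac Vb\left(\Big(1+\frac1b\Big)^\delta-\frac1d\right).
\end{equation}
We also record two exact values of \eqref{BoxEq}:
\begin{align}
 \ehk(A(b,\dots,b))&=\frac{(b+1)^\delta}{d},\label{Cube}\\
 \ehk(A(b,c))&=\frac{bc}{3}+\frac c2+\frac{c}{6b}+\frac{b(b+1)}{6c}
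 \qquad(d=3,\ b\le c).\label{Rect}
\end{align}
\end{exam}

\begin{proof}[\bf Proof of Theorem \ref{Main}]
Put $a=(e/\delta!)^{1/\delta}$. We must show that
\[
 \shk(p,d,e)=\frac{a^\delta}{d}+\Big(\frac\delta d+o(1)\Big)a^{\delta-1}.
\]
Let $A$ be any local ring of dimension $d$ and multiplicity $e$, and suppose
that $a\ge a_0(d,\varepsilon)$. Each domain $A'/\frp$ in Fact \ref{Reduce} has
multiplicity at most $e$. So Theorem \ref{Key} applies to all of them with the
same $a$. Summing gives
$\ehk(A)\ge a^\delta/d+(\delta/d-4\varepsilon)a^{\delta-1}$, which is the lower
bound.

For the upper bound put
\[
 \xi=a^\delta/\lfloor a\rfloor^{\delta-2},\qquad
 u=\big\lceil\sqrt\xi\,\big\rceil,\qquad
 v=\big\lceil\sqrt{u^2-\xi}\,\big\rceil.
\]
Then $u=(1+o(1))a$, $v=O(\sqrt a)$ and $0\le\xi-(u^2-v^2)\le2v$. Let
\[
 A_0=A(u-v,\,u+v,\,\lfloor a\rfloor,\dots,\lfloor a\rfloor).
\]
The integer $\rho=e-e(A_0)$ is nonnegative and is $O(a^{\delta-3/2})$. Let $A$
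be the fiber product over $k$ of $A_0$ and $\rho$ copies of
$k[[X_1,\dots,X_d]]$. This ring is complete, reduced and equidimensional. By
Fact \ref{Reduce}, $e(A)=e$ and $\ehk(A)=\ehk(A_0)+\rho$. Now
\eqref{BoxUpper} gives the upper bound.
\end{proof}

\begin{cor}\label{Three}
One has $\shk(p,3,e)=\frac e6+\big(\frac{\sqrt2}{3}+o(1)\big)\sqrt e$.
Conjecture C is false in every characteristic for all large $r$. It is also
false for $r=12$, even among normal Cohen--Macaulay domains.
\end{cor}

\begin{proof}
The first two assertions follow from Theorem \ref{Main} and
$\frac{\sqrt2}3<\frac12$. The ring $A(8,9)$ has multiplicity $144=12^2$, and by
\eqref{Rect},
\[
 \ehk(A(8,9))=\frac{1441}{48}<\frac{1456}{48}=\frac{13\cdot14}{6}. \qedhere
\]
\end{proof}

For homogeneous semigroup rings the error term can be removed. By
\eqref{Cube}, the rings $A(b,\dots,b)$ give equality in both of the following
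inequalities.

\begin{prop}\label{Toric}
Let $\Gamma\subseteq\bbZ^\delta\times\{1\}$ be a set of $n$ points which
generates the group $\bbZ^d$. Let $A$ be the local ring at the vertex of the
semigroup ring generated by $\Gamma$ over $k$. Then
\[
 \ehk(A)\ge\frac nd\qquad\text{and}\qquad
 \ehk(A)\ge\frac1d\left(1+\Big(\frac{e(A)}{\delta!}\Big)^{1/\delta}\right)^\delta.
\]
\end{prop}

\begin{proof}
Let $\CC$ be the real cone spanned by $\Gamma$, and put
$\Omega=\CC\setminus\bigcup_{g\in\Gamma}(g+\CC)$. Counting monomials in the
normalization gives $\ehk(A)=\vol\Omega$; see \cite{Wa}. Order $\bbR^d$
lexicographically, comparing the last coordinate first. For $g\in\Gamma$, let
$D_g$ be the set of all $z\in\CC$ such that $z$ is the smallest point of
$\CC\cap(z+\bbZ^d+\bbR g)$.

The set $D_g$ is a finite union of bounded polyhedral pieces of $\partial\CC$.
It maps bijectively onto $\bbR^d/(\bbZ^d+\bbR g)$. As $g$ is primitive,
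$D_g+[0,1)g$ is a fundamental domain for $\bbZ^d$, and so has volume $1$.

Let $z\in D_g$. For $t\ge1$ we have $t(z+g)\in g+\CC$. For $0\le t<1$ we have
$t(z+g)\in\Omega$. Indeed, if $t(z+g)\in g'+\CC$ with $g'\in\Gamma$, then
$z+tg-g'$ lies in $\CC$ and is smaller than $z$. Thus $z+g$ is the point where
its ray leaves $\Omega$. If $z+g=z'+g'$ with $z'\in D_{g'}$, then $z$ and $z'$
are both the smallest point of $\CC$ in the same coset of $\bbZ^d$. So $z=z'$
and $g=g'$.

Consequently the pyramids with apex $0$ over the pieces of the sets $D_g+g$
lie in the closure of $\Omega$ and do not overlap. A piece $D$ of $D_g$ lies
in a hyperplane through $0$, so its pyramid has volume
$\frac1d\vol(D+[0,1)g)$. Summing, we get $\vol\Omega\ge n/d$.

Put $a=(e(A)/\delta!)^{1/\delta}$. If $n\ge(a+1)^\delta$, the second
inequality follows from the first. Otherwise Theorem D gives
$\ehk(A)\ge\frac{a^\delta}{d}(1+\frac1a)^\delta$, as required.
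\end{proof}

These results suggest the following replacement for Conjecture C.

\begin{conj}\label{New}
Every three-dimensional local ring of characteristic $p>0$ and multiplicity
$e$ satisfies $\ehk(A)\ge\frac13\big(1+\sqrt{e/2}\big)^2$.
\end{conj}

\begin{discuss}
For $e=2$ this is the bound $\frac43$ of \cite[Theorem 3.1]{WY3}. It holds up
to $o(\sqrt e)$ by Corollary \ref{Three}, and it holds for homogeneous
semigroup rings by Proposition \ref{Toric}. In dimension four, however, the
second inequality of Proposition \ref{Toric} does not extend to all local
rings. For odd $p$ the four-dimensional quadric has
$\ehk=\frac{29p^2+15}{24p^2+12}<1.211$ by \cite[Theorem 4.3]{WY3}, whereas
$\frac14(1+3^{-1/3})^3>1.213$.
\end{discuss}

\section{Lower bounds in the case of large dimension}

We now allow $d$ to grow and prove the following theorem.

\begin{thm}\label{High}
Let $(A,\frm,k)$ be a local ring of characteristic $p$ and dimension $d\ge2$.
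Put $\lambda=\big(\frac{8d}{3}\log(16\,\ehk(A))\big)^{1/2}$.
\begin{enumerate}
\item $e(A)\le4\,\ehk(A)\,\lambda^d$.
\item If $A$ is unmixed and $k=\overline k$, then
$l_A(A/\overline{\frm^n})\le4\,\ehk(A)\binom{d+\lfloor n\lambda\rfloor}{d}$
for all $n\ge1$.
\end{enumerate}
\end{thm}

Kunz's inequality $l(R/\frm^{[q]})\ge q^d$ can be proved by moving the
Frobenius neighborhood of one smooth point into the closed point. We move
several points together. To keep their neighborhoods partly independent, we
use functions which vanish to high order at some of the points. These are
found by counting dimensions, as in the construction of singular divisors in
\cite{AS}.

As in \cite{WY3}, put $v_s=\vol\{x\in[0,1]^d\mid\sum x_i\le s\}$. Since
$\int_0^1\exp(\theta(x-\frac12))\,dx\le\exp(\theta^2/24)$ for real $\theta$,
Markov's inequality gives
\begin{equation}\label{Tail}
 v_{d/2-\eta}\le\exp(-6\eta^2/d)\qquad(\eta\ge0).
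\end{equation}

\begin{prop}\label{Arcs}
Let $R$ be as in Notation \ref{Setup}. Let $n,m,J$ be positive integers with
$l(R/\overline{\frm^n})>J\binom{m+d-1}{d}$. Then
\[
 \ehk(R)\ge(J+1)\left(\frac12-J\,v_{\frac d2-\frac m{4n}}\right).
\]
\end{prop}

\begin{proof}
Put $N=\prod_iN_i$. For a field $L\supseteq k$ write $\OO=L[[t]]$ and
$\bbL=L((t))$. By an \emph{arc} we mean an injective $k$-algebra map
$\gamma\colon R\to\OO$ with $\gamma(\frm)\subseteq t^N\OO$. We extend $\gamma$
linearly to $R\otimes_k\bbL\to\bbL$ and call the kernel $I_\gamma$.

Let $u_1,\dots,u_d$ be a $p$-basis of $Q$. Since $\gamma$ is injective,
\[
 E_q(\gamma):=(R\otimes_k\bbL)/I_\gamma^{[q]}
 =R\otimes_{R^q}\bbL=Q\otimes_{Q^q}\bbL
 \cong\bbL[\xi_1,\dots,\xi_d]/(\xi_1^q,\dots,\xi_d^q),
\]
where $\xi_j=u_j-\gamma(u_j)$. The image of $I_\gamma$ is
$(\xi_1,\dots,\xi_d)$. Taking $q\ge m$, we see that $I_\gamma^m$ has
codimension $\binom{m+d-1}d$ over $\bbL$.

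\vspace{2mm}\par\noindent
{\bf Claim.} For a suitable $L$ there are arcs $\gamma_0,\dots,\gamma_J$ and
elements $z_0,\dots,z_J$ of $R\otimes_k\OO$ such that
\[
 z_j\in I_{\gamma_{j'}}^m\quad(j'<j),\qquad\ord_t\gamma_j(z_j)<nN.
\]

Let $U\subseteq R$ be a $k$-linear complement of $F_n=\overline{\frm^n}$.
Suppose that the data with indices less than $j$ have been found; for $j=0$ we
start with $L=k$. By the hypothesis on $\dim_kU$, some nonzero
$z_j\in U\otimes_k\bbL$ lies in $I_{\gamma_{j'}}^m$ for all $j'<j$. After
scaling,
\[
 z_j=\sum_{\alpha\ge0}t^\alpha\zeta_\alpha,\qquad
 \zeta_\alpha\in U\otimes_kL,\quad\zeta_0\ne0.
\]
Identify the completion of $\OO_i$ with $K_i[[\pi]]$ as a $k$-algebra. The
space $U\otimes_kL$ embeds in $\bigoplus_i(K_i\otimes_kL)[\pi]/(\pi^{nN_i})$.
So we can choose $i$ for which $\zeta_0$ has $\pi$-order less than $nN_i$.

As $k=\overline k$, the ring $K_i\otimes_kL$ is a domain. Put
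$L'=\Frac(K_i\otimes_kL)(c)$, where $c$ is an indeterminate. Define
$\gamma_j\colon R\to L'[[t]]$ by $\pi\mapsto c\,t^{N/N_i}$. This is an arc.
Writing $\zeta_\alpha=\sum_\beta\zeta_{\alpha\beta}\pi^\beta$, we have
\[
 \gamma_j(z_j)=\sum_{\alpha,\beta}\zeta_{\alpha\beta}\,c^\beta\,
 t^{\alpha+\beta N/N_i}.
\]
Distinct pairs $(\alpha,\beta)$ give distinct monomials in $c$ and $t$. So
there is no cancellation, and $\ord_t\gamma_j(z_j)<nN$. Replacing $L$ by $L'$
preserves the earlier conditions. This proves the claim.

\vspace{2mm}
Now fix $q$. Put $R_\OO=R\otimes_k\OO$ and
$y_j=z_j^{\lfloor q/(2n)\rfloor}$. Let $Z_j$ be the image of $R_\OO$ in
$E_q(\gamma_j)$. Since $R$ is finite over $R^q$, this is a free $\OO$-module
of rank $q^d$. Put $\overline Z_j=Z_j/t^{Nq}Z_j$; its length over $\OO$ is
$Nq^{d+1}$. For $x\in\frm$, the element $x^q$ acts on $Z_j$ as the scalar
$\gamma_j(x)^q\in t^{Nq}\OO$. Hence
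\begin{equation}\label{Upper}
 l_\OO\Big(\operatorname{Im}\big(R_\OO\to\textstyle\bigoplus_{j=0}^J
 \overline Z_j\big)\Big)\le Nq\cdot l(R/\frm^{[q]}).
\end{equation}
We bound the left-hand side from below by means of the ideals $y_jR_\OO$.

The algebra $E_q(\gamma_j)$ is local with residue field $\bbL$. So
multiplication by $y_j$ on $Z_j$ has determinant $\gamma_j(y_j)^{q^d}$, whose
order is at most $Nq^{d+1}/2$. Therefore the image of $y_jR_\OO$ in
$\overline Z_j$ has length at least $Nq^{d+1}/2$.

Let $j'<j$. In $E_q(\gamma_{j'})$ the element $y_j$ lies in the $H$-th power
of the maximal ideal, where $H=m\lfloor q/(2n)\rfloor$. Put
$D=(d(q-1)-H)/2$. The rank of multiplication by $y_j$ is at most the number of
monomials $\xi^\alpha\neq0$ of degree less than $D$, plus the number of those
of degree at least $D+H$. This sum is $(2v+o(1))q^d$, where
$v=v_{d/2-m/(4n)}$. So $y_jZ_{j'}$ is generated over $\OO$ by at most that
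many elements. Hence the image of $y_jR_\OO$ in $\overline Z_{j'}$ has length
at most $(2v+o(1))Nq^{d+1}$.

It follows that the elements of $y_jR_\OO$ which vanish in
$\overline Z_0,\dots,\overline Z_{j-1}$ have an image in $\overline Z_j$ of
length at least $(\frac12-2jv-o(1))Nq^{d+1}$. The sum of these lengths over
$j=0,\dots,J$ is at most the left-hand side of \eqref{Upper}. Dividing by
$Nq^{d+1}$ and letting $q\to\infty$ gives the proposition.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{High}]
First let $A=R$ be as in Notation \ref{Setup}, and put $\mu=\ehk(R)\ge1$. Take
$J=\lfloor4\mu\rfloor$ and $m=\lfloor n\lambda\rfloor+1$. By \eqref{Tail},
\[
 v_{\frac d2-\frac m{4n}}\le\exp\left(-\frac{3\lambda^2}{8d}\right)
 =\frac1{16\mu}.
\]
If $l(R/\overline{\frm^n})>J\binom{m+d-1}d$, then Proposition \ref{Arcs} gives
$\mu\ge(J+1)/4>\mu$, which is absurd. This proves (2) for $R$, and (1) follows
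by letting $n\to\infty$.

In general, each domain $A'/\frp$ in Fact \ref{Reduce} has Hilbert-Kunz
multiplicity at most $\ehk(A)$. So it satisfies (1) and (2) with the value of
$\lambda$ attached to $A$. Summing gives (1). For (2) we take
$A'=\widehat A$, all of whose minimal primes have dimension $d$. Integral
dependence can be tested modulo the minimal primes of $\widehat A$. Hence
$l(A/\overline{\frm^n})$ is at most the sum of the corresponding lengths for
the rings $\widehat A/\frp$, and we sum again.
\end{proof}

The case $n=2$ bounds the embedding dimension.

\begin{cor}
Fix $\mu\ge1$. Let $A$ be an unmixed local ring with algebraically closed
residue field and $\ehk(A)\le\mu$. Suppose that $\frm^2$ is integrally closed,
as happens when $\gr_\frm(A)$ is reduced. Then the embedding dimension of $A$
is at most $\exp(C\sqrt d\,\log d)$, where $C$ depends only on $\mu$.
\end{cor}

\begin{discuss}
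We do not know whether the order of growth in Theorem \ref{High}(1) is
optimal. Nearly exponential growth does occur. By a theorem of Gessel and
Monsky \cite{GM}, the Hilbert-Kunz multiplicity of the $m$-dimensional quadric
tends to $1+O((2/\pi)^m)$ as $p\to\infty$. Take the completed tensor product
of $c=\lfloor(3/2)^m\rfloor$ such quadrics. It has dimension $d=cm$ and
multiplicity $2^c$. For large $m$, and $p$ large in terms of $m$, its
Hilbert-Kunz multiplicity is less than $2$. Thus, for suitable constants
$C_1,C_2>0$, the largest multiplicity of a $d$-dimensional local ring with
$\ehk<2$ is at most $(C_2d)^{d/2}$ for all $d$, and at least
$\exp(C_1d/\log d)$ for infinitely many $d$.
\end{discuss}

\begin{thebibliography}{CDHZ}

\bibitem[AC]{AC} I. M. Aberbach and N. O. Cox-Steib,
\emph{Bounds for the Hilbert-Kunz multiplicity of singular rings},
arXiv:2402.05822.

\bibitem[AE]{AE} I. M. Aberbach and F. Enescu,
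\emph{New estimates of Hilbert-Kunz multiplicities for local rings of fixed
dimension}, Nagoya Math. J. \textbf{212} (2013), 59--85.

\bibitem[AS]{AS} U. Angehrn and Y.-T. Siu,
\emph{Effective freeness and point separation for adjoint bundles},
Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BSZ]{BSZ} C. Bachoc, O. Serra and G. Z\'emor,
\emph{Revisiting Kneser's theorem for field extensions},
Combinatorica \textbf{38} (2018), 759--777.

\bibitem[CR]{CR} J. Castillo-Rey,
\emph{Strong Watanabe-Yoshida conjecture for complete intersections},
arXiv:2506.09019.

\bibitem[CDHZ]{CDHZ} O. Celikbas, H. Dao, C. Huneke and Y. Zhang,
\emph{Bounds on the Hilbert-Kunz multiplicity},
Nagoya Math. J. \textbf{205} (2012), 149--165.

\bibitem[ES]{ES} F. Enescu and K. Shimomoto,
\emph{On the upper semi-continuity of the Hilbert-Kunz multiplicity},
J. Algebra \textbf{285} (2005), 222--237.

\bibitem[GM]{GM} I. M. Gessel and P. Monsky,
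\emph{The limit as $p\to\infty$ of the Hilbert-Kunz multiplicity of
$\sum x_i^{d_i}$}, arXiv:1007.2004.

\bibitem[Ha]{Ha} D. Hanes,
\emph{Notes on the Hilbert-Kunz function},
J. Algebra \textbf{265} (2003), 619--630.

\bibitem[HLX]{HLX} X.-D. Hou, K. H. Leung and Q. Xiang,
\emph{A generalization of an addition theorem of Kneser},
J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[Hu]{Hu} C. Huneke,
\emph{Tight closure and its applications},
CBMS Regional Conf. Ser. in Math. \textbf{88}, Amer. Math. Soc., 1996.

\bibitem[Kn]{Kn} M. Kneser,
\emph{Absch\"atzung der asymptotischen Dichte von Summenmengen},
Math. Z. \textbf{58} (1953), 459--484.

\bibitem[Ku]{Ku} E. Kunz,
\emph{On Noetherian rings of characteristic $p$},
Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[Me]{Me} C. Meng,
\emph{Hilbert-Kunz multiplicity of quadrics decreases}, arXiv:2606.04346.

\bibitem[MT]{MT} M. Mondal and V. Trivedi,
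\emph{Hilbert-Kunz density function and asymptotic Hilbert-Kunz multiplicity
for projective toric varieties}, J. Algebra \textbf{520} (2019), 479--516.

\bibitem[Mo]{Mo} P. Monsky,
\emph{The Hilbert-Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[Re]{Re} D. Rees,
\emph{A note on analytically unramified local rings},
J. London Math. Soc. \textbf{36} (1961), 24--28.

\bibitem[TV]{TV} T. Tao and V. Vu,
\emph{Additive combinatorics}, Cambridge Univ. Press, 2006.

\bibitem[Wa]{Wa} K.-i. Watanabe,
\emph{Hilbert-Kunz multiplicity of toric rings},
Proc. Inst. Nat. Sci. Nihon Univ. \textbf{35} (2000), 173--177.

\bibitem[WY01]{WY2} K.-i. Watanabe and K.-i. Yoshida,
\emph{Hilbert-Kunz multiplicity of two-dimensional local rings},
Nagoya Math. J. \textbf{162} (2001), 87--110.

\bibitem[WY05]{WY3} K.-i. Watanabe and K.-i. Yoshida,
\emph{Hilbert-Kunz multiplicity of three-dimensional local rings},
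Nagoya Math. J. \textbf{177} (2005), 47--75.

\end{thebibliography}

\end{document}
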